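\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\scC}{\mathscr{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\sqf}{\mathrm{sf}}
\newcommand{\nsqf}{\mathrm{nsf}}
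\newcommand{\ov}{\overline}
\newcommand{\sm}{\smallsetminus}
\newcommand{\br}[1]{\bigl\langle #1\bigr\rangle}
\DeclareMathOperator{\num}{num}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\lcm}{lcm}
\usepackage{mathrsfs}

\begin{document}

\title[The rational cuspidal divisor class group]{A short proof of the structure theorem for the rational cuspidal divisor class group of $X_0(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every level $N$ and every prime $\ell$, Yoo decomposed the $\ell$-primary part of the rational cuspidal divisor class group of $X_0(N)$ into cyclic groups with explicit generators and orders. We give a short proof of his theorem, with no restriction on $N$ or $\ell$. We diagonalize the divisor map on eta quotients over $\Z$, and then impose the degree $0$ condition along the edges of a tree. Rooting the tree at one end shows that the resulting divisors generate, and rooting it at the other end shows that they are independent.
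\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
For a positive integer $N$, let $X_0(N)$ be the modular curve over $\Q$ attached to $\Gamma_0(N)$, and let $J_0(N)$ be its Jacobian. A divisor on $X_0(N)$ is \emph{rational cuspidal} if it is Galois-stable and its support consists of cusps. The classes of such divisors of degree $0$ form a finite subgroup $\scC(N)$ of $J_0(N)(\Q)$, the \emph{rational cuspidal divisor class group}. Interest in this group goes back to a conjecture of Ogg, proved by Mazur \cite[Th.~1]{Ma77}: for a prime $N\geq 5$, every rational torsion point of $J_0(N)$ lies in $\scC(N)$, which is cyclic of order the numerator of $(N-1)/12$.

At composite level, the group was first studied in special families:
\begin{enumerate}
\item powers of an odd prime, by Lorenzini \cite{Lo95} and Ling \cite{Li97};
\item products of two primes, by Chua and Ling \cite{CL97};
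\item squarefree levels, by Takagi \cite{Ta97}, who left the structure of the $2$-part open;
\item powers of $2$, by Rouse and Webb \cite{RW15}.
\end{enumerate}
Yoo \cite{Yoo} then determined $\scC(N)$ for all $N$. His proof, the only one for general $N$ that we know of, is long, mostly because of the prime $2$. Our purpose is to give a short one.

\begin{remark}
According to a recent preprint of Najman, Nie, Wei, Zhu and Zou \cite[Th.~1.1]{NNWZZ}, the group $\scC(N)$ is the whole rational torsion subgroup of $J_0(N)$ for every $N$. We make no use of this.
\end{remark}

\subsection{Main result}
Let $\cD_N^0$ be the set of divisors $d>1$ of $N$. It is the disjoint union of the set $\cD_N^\sqf$ of squarefree ones and the set $\cD_N^\nsqf$ of the others. We write $\ov D$ for the class of a divisor $D$, and $A[\ell^\infty]$ for the $\ell$-primary part of a finite abelian group $A$. The following three statements are Theorems 1.5--1.7 of \cite{Yoo}. The integers $\fn(N,d)$ and $\fN(N,d)$ are the same as there, and we recall them in Section~\ref{sec:notation}.

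\begin{theorem}[Yoo]\label{thm:1}
Let $N$ be a positive integer. There are explicit rational cuspidal divisors $Z(d)$ of degree $0$, indexed by $d\in\cD_N^0$, such that $\ov{Z(d)}$ has order $\fn(N,d)$ and
\[
\scC(N)=\scC(N)^\sqf\oplus\bigoplus_{d\in\cD_N^\nsqf}\br{\ov{Z(d)}},
\qquad\text{where }\ \scC(N)^\sqf:=\br{\ov{Z(d)}: d\in\cD_N^\sqf}.
\]
\end{theorem}

\begin{theorem}[Yoo]\label{thm:2}
Let $N$ be a positive integer and $\ell$ a prime. There are explicit rational cuspidal divisors $Y(d)$ of degree $0$, indexed by $d\in\cD_N^\sqf$, such that $\ov{Y(d)}$ has order $\fN(N,d)$ and
\[
\scC(N)^\sqf[\ell^\infty]=\bigoplus_{d\in\cD_N^\sqf}\br{\ov{Y(d)}}[\ell^\infty].
\]
\end{theorem}

Let $Z_\ell(d)$ be $Y(d)$ or $Z(d)$, according as $d$ is squarefree or not, multiplied by the prime-to-$\ell$ part of the order of its class. The two theorems combine as follows.

\begin{corollary}[Yoo]
For all $N$ and $\ell$, we have $\scC(N)[\ell^\infty]=\bigoplus_{d\in\cD_N^0}\br{\ov{Z_\ell(d)}}$.
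\end{corollary}

\subsection{Outline of the construction}
We record the exponents of an eta quotient as the coefficients of a polynomial, with one variable for each prime dividing $N$. The weight is then read from the value at $(1,\dots,1)$, and Ligozat's square condition from the gradient at that point modulo $2$.

\medskip\noindent\textbf{Step 1}: We show that divisor classes are independent at $\ell$ if their polynomials are independent modulo $\ell$ and, when $\ell=2$, the non-zero gradients are independent as well (Theorem~\ref{thm:indep}).

\medskip\noindent\textbf{Step 2}: At prime power level we diagonalize the divisor map over $\Z$, by one construction for all primes including $2$ (Proposition~\ref{prop:local}). Tensor products then give the divisors $Z(d)$.

\medskip\noindent\textbf{Step 3}: We make the squarefree divisors of $N$ into the vertices of a tree. Each edge carries a divisor of degree $0$ and a polynomial vanishing at $(1,\dots,1)$. Seen from one root the divisors are $\ell$-adically triangular, and seen from another root the polynomials are (Proposition~\ref{prop:sf}).

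\medskip
Much of the setting comes from \cite{Yoo}. This includes the tensor notation (which Yoo credits to Yazdani \cite{Ya11}), the formula for the order of one divisor, and the ordering of the primes. For squarefree $d$, our $Z(d)$ and $Y(d)$ are his $Z(d)$ and $Y^2(d)$. Step 1 is a variant of his criteria in \cite[Sec.~5.1]{Yoo} that needs no ordering of the divisors. The bases in Step 2 modify those of \cite[Sec.~6.2]{Yoo}, so for non-squarefree $d$ our $Z(d)$ may differ from his, although the orders agree. A Smith normal form of a closely related matrix is used for another purpose by Bhattacharya \cite{Bh26}.

There are two main savings. The tree replaces the two orderings of the divisors of $N$, the inductions for generation and the case analysis for independence in \cite[Secs.~6.1, 6.5, 6.6]{Yoo}. The choice of basis in Step 2, together with Step 1, removes the separate arguments for levels divisible by $32$ in \cite[Secs.~6.3, 6.7]{Yoo}. No result of \cite{Yoo} is assumed. We quote only the classical facts stated in Sections~\ref{sec:cusps} and~\ref{sec:eta}.

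\subsection{Notation and conventions}\label{sec:notation}
The case $N=1$ is trivial, so let $N=\prod_{i=1}^t p_i^{r_i}$ with $t\geq1$. We use the following throughout.
\begin{itemize}
\item[--] $\num(c)$ is the numerator of a positive rational number $c$.
\item[--] $[k]:=\{1,\dots,k\}$, $[0]:=\emptyset$ and $T:=[t]$.
\item[--] $u$ is the index with $p_u=2$ if $N$ is even, and $u:=0$ if $N$ is odd.
\item[--] $a_i:=p_i-1$ and $\gamma_i:=p_i^{r_i-1}(p_i+1)$.
\item[--] $a_S:=\prod_{i\in S}a_i$ and $\gamma_S:=\prod_{i\in S}\gamma_i$ for $S\subseteq T$.
\item[--] $h(S):=2$ if $a_S$ is odd, that is, if $S\subseteq\{u\}$. Otherwise $h(S):=1$.
\item[--] $G(S,S'):=\lcm(a_S,a_{S'})\cdot\gcd(\gamma_S,\gamma_{S'})$.
\end{itemize}
A divisor $d\in\cD_N^\sqf$ \emph{corresponds} to the proper subset $S=\{i:p_i\nmid d\}$ of $T$. For such a subset, $m$ always denotes the least element of $T\sm S$.

\begin{definition}
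For a prime $p$ and $0\le f\le r$, put
\[
G_p(r,f):=\begin{cases}
p^{r-1}(p^2-1)&\text{if } f=0,\\
1&\text{if } f=1,\\
p^2-1&\text{if } f=2,\\
p^{r-1-\lfloor (r+1-f)/2\rfloor}(p^2-1)&\text{if } f\geq3.
\end{cases}
\]
For $d=\prod p_i^{f_i}$ dividing $N$, put $G(d):=\prod G_{p_i}(r_i,f_i)$. If $8\mid N$, let $d^*$ be the divisor for which $f_u$ is the largest odd integer $\leq r_u$ and all other $f_i$ are $1$. (If $8\nmid N$, there is no $d^*$.) Set
\[
\fn(N,d):=\begin{cases}
\num\bigl(h(S)\,a_m a_S\gamma_S/24\bigr)&\text{if $d\in\cD_N^\sqf$ corresponds to $S$},\\
\num\bigl(G(d)/12\bigr)&\text{if } d=d^*,\\
\num\bigl(G(d)/24\bigr)&\text{for all other } d\in\cD_N^\nsqf.
\end{cases}
\]
\end{definition}

In Theorem~\ref{thm:1} the primes $p_i$ may be ordered in any way. In Theorem~\ref{thm:2} the ordering depends on $\ell$.

\begin{assumption}\label{ass}
For all $i<j$ we have $\val_\ell(\gamma_i)\geq\val_\ell(\gamma_j)$, and if $j\neq u$ we also have $\val_\ell(a_i)\leq\val_\ell(a_j)$.
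\end{assumption}

To achieve this, sort by decreasing $\val_\ell(\gamma_i)$ and break ties by increasing $\val_\ell(a_i)$. Indeed, suppose that $\val_\ell(\gamma_i)>\val_\ell(\gamma_j)$ and $j\ne u$. If $\ell$ is odd, then $\ell\mid p_i(p_i+1)$, so $\ell\nmid a_i$. If $\ell=2$, then $p_i=2$ or $4\mid p_i+1$, so $\val_2(a_i)\leq1\leq\val_2(a_j)$.

\begin{definition}\label{def:tree}
The \emph{spine} is the sequence $[0],[1],\dots,[t]$, with $[k]\cup\{u\}$ inserted directly after $[k]$ whenever $0\leq k\leq u-2$. For $S\subsetneq T$ we define a set $S^+$ as follows.
\begin{enumerate}
\item[(a)] If $S$ is on the spine, then $S^+$ is the next term.
\end{enumerate}
If $S$ is off the spine, it has an element $n>m$ with $n\neq u$. Take the least such $n$.
\begin{enumerate}
\item[(b)] Unless (c) applies, $S^+$ is obtained from $S$ by replacing $n$ with $m$.
\item[(c)] If $\ell=2$, $N$ is even and $S=\{n\}$, then $S^+:=\{n,u\}$.
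\end{enumerate}
For $d\in\cD_N^\sqf$ corresponding to $S$, set
\begin{equation}\label{eq:fN}
\fN(N,d):=\num\bigl(h(S\cap S^+)\,G(S,S^+)/24\bigr),
\end{equation}
with one exception: in case (c), if $n$ is different from $y:=\min(T\sm\{u\})$, then $\fN(N,d):=\num\bigl(G(\{n\},\{y\})/24\bigr)$.
\end{definition}

The exception does not change the $\ell$-part of \eqref{eq:fN}. It serves only to reproduce Yoo's integers exactly.

\begin{remark}
Here is the dictionary with \cite[Sec.~1.3]{Yoo}. Every ordering allowed there satisfies Assumption~\ref{ass}. His conditions (1), (2) for $\mathcal H(N,d)=2$ say that $h(S)=2$, and (3), (4) say that $d=d^*$. So $\fn(N,d)$ is his integer. For squarefree $d$, our $S$ is the set of positions of the zeros in his exponent vector $I$, and his cases translate as follows.
\[
\begin{array}{l|l}
I\in\mathcal E&\text{(a) with } S=[m-1],\ S^+=S\cup\{\max(m,u)\}\\
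I\in\mathcal H^1_u&\text{(a) with } S=[m-1]\cup\{u\},\ m<u,\ S^+=[m]\\
I\in\mathcal H_u&\text{(b) with } n=k(I)\\
I\in\mathcal G_s\ (\text{resp. }\mathcal F_s)&\text{(c) with } n=y\ (\text{resp. } n\neq y)\\
\text{all other } I&\text{(b) with } n=n(I)
\end{array}
\]
With $K=S\cap S^+$ we have $G(S,S^+)=a_K\gamma_K\,G(S\sm K,S^+\sm K)$, and $G(\{i\},\{j\})$ is his $\mathcal G(p_i^{r_i},p_j^{r_j})$. This gives his $\mathscr G(N,d)$ in each row, with our exception accounting for $\mathcal F_s$. The sets with $\mathscr H(N,d)=2$ are those listed in Lemma~\ref{lem:arrows}(3). So $\fN(N,d)$ is his integer too.
\end{remark}

\section{The cusps of $X_0(N)$}\label{sec:cusps}
This section collects standard facts and puts them in polynomial form.

The \emph{level} of a cusp represented by a reduced fraction $a/c$ is $\gcd(c,N)$. For each $d\mid N$, the cusps of level $d$ form one Galois orbit (see \cite{Og73} and \cite[Th.~1.3.1]{St82}). Let $P_d$ be their sum. The group of rational cuspidal divisors is therefore
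\[
\cM:=\bigoplus_{d\mid N}\Z P_d,
\]
and $\scC(N)$ is the image in $J_0(N)$ of its degree $0$ part $\cM^0$.

Let $\cR\subset\Z[x_1,\dots,x_t]$ be the group of polynomials of degree at most $r_i$ in each $x_i$. It has the basis $x^\delta:=\prod_i x_i^{\val_{p_i}(\delta)}$, where $\delta\mid N$. Put $\one:=(1,\dots,1)$, and define
\[
\partial:\cR\to\F_2^t,\qquad \partial F:=\Bigl(\frac{\partial F}{\partial x_i}(\one)\bmod 2\Bigr)_{i\in T}.
\]
We write $\be_1,\dots,\be_t$ for the standard basis of $\F_2^t$.

Let $\eta(\tau)=q^{1/24}\prod_{n\geq1}(1-q^n)$ and $\Delta=\eta^{24}$. For $\delta\mid N$, the form $\Delta(\delta\tau)$ has weight $12$ on $\Gamma_0(N)$. By \cite[Prop.~3.2.8]{Li75} its divisor is
\begin{equation}\label{eq:Lambda}
\Lambda(x^\delta):=\sum_{d\mid N}\frac{N\gcd(d,\delta)^2}{\gcd(d,N/d)\,d\,\delta}\,P_d .
\end{equation}
We extend $\Lambda$ to a linear map $\cR\otimes\Q\to\cM\otimes\Q$. The index of $\Gamma_0(N)$ in $\mathrm{SL}_2(\Z)$ is $\gamma_T$, so the valence formula gives
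\begin{equation}\label{eq:deg}
\deg\Lambda(F)=\gamma_T\,F(\one).
\end{equation}
Finally, we identify $\cR$ and $\cM$ with the tensor products of the corresponding groups at the levels $p_i^{r_i}$, by factoring $\delta$ and $d$. The coefficients in \eqref{eq:Lambda} are multiplicative, so $\Lambda$ is the tensor product of the maps $\Lambda$ at these levels.

\section{Orders and relations}
In this section we describe the principal divisors in $\cM^0$. From this we deduce a formula for the order of a class and a criterion for independence.

\subsection{Eta quotients}\label{sec:eta}
We quote two results. The first is due to Newman \cite{Ne59} and Ligozat \cite[Prop.~3.2.1]{Li75}.

\begin{theorem}[Newman, Ligozat]\label{thm:ligozat}
For integers $c_\delta$, the product $\prod_{\delta\mid N}\eta(\delta\tau)^{c_\delta}$ is a modular function on $X_0(N)$ if and only if
\begin{enumerate}
\item $\sum c_\delta=0$ and $\sum c_\delta\,\delta\equiv\sum c_\delta\,N/\delta\equiv0\pmod{24}$, and
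\item $\prod\delta^{c_\delta}$ is a square in $\Q$.
\end{enumerate}
\end{theorem}

Note that (2) means $\partial(\sum c_\delta x^\delta)=0$. The second result is that if a cusp form on $\Gamma_0(N)$ has rational Fourier coefficients at $\infty$, then their denominators are bounded \cite[Th.~3.52]{Sh71}. Its use below is standard; compare \cite{Og74}, \cite[Ch.~4]{KL81} and \cite{RW15}.

\begin{proposition}\label{prop:principal}
Let $F\in\cR\otimes\Q$ be such that $D=\Lambda(F)$ lies in $\cM^0$. Then $D$ is principal if and only if $24F\in\cR$ and $\partial(24F)=0$.
\end{proposition}

\begin{proof}
Write $24F=\sum c_\delta x^\delta$. Then $\sum c_\delta=0$ by \eqref{eq:deg}, and the other two sums in Theorem~\ref{thm:ligozat}(1) are $24$ times the coefficients of $P_N$ and $P_1$ in $D$. So if $24F\in\cR$ and $\partial(24F)=0$, then $\prod\eta(\delta\tau)^{c_\delta}$ is a modular function, and its divisor is $D$.

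Conversely, let $D$ be the divisor of a function $\phi$, scaled so that $\phi=q^{\nu}\psi$ with $\psi=1+O(q)$. Choose $k\geq1$ with $kF\in\cR$. Comparing divisors and leading coefficients, we get $\phi^k=\prod\Delta(\delta\tau)^{kc_\delta/24}$. Hence
\[
\psi=\prod_{\delta\mid N}\prod_{n\geq1}(1-q^{\delta n})^{c_\delta}\in\Q[[q]]
\qquad\text{and}\qquad \psi^k\in\Z[[q]].
\]
For large $j$, $\phi\Delta^j$ is a cusp form. Since $\Delta/q$ is a unit of $\Z[[q]]$, there is a least integer $b\geq1$ with $b\psi\in\Z[[q]]$. If a prime $p$ divided $b$, then $b\psi$ would reduce to a non-zero nilpotent element of $\F_p[[q]]$. Thus $\psi\in\Z[[q]]$.

If $c_{\delta'}\in\Z$ for all $\delta'<\delta$, then dividing $\psi$ by the factors belonging to these $\delta'$ leaves a series $1-c_\delta q^\delta+\cdots$ in $\Z[[q]]$. By induction, all $c_\delta$ are integers. Now $\phi=\prod\eta(\delta\tau)^{c_\delta}$, and Theorem~\ref{thm:ligozat} gives $\partial(24F)=0$.
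\end{proof}

We say that $D\in\cM^0$ has \emph{type} $(W,G)$ if $\Lambda(W)=G\cdot D$, where $G$ is a positive integer and $W\in\cR$ is primitive, that is, its coefficients have no common factor.

\begin{corollary}\label{cor:order}
If $D$ has type $(W,G)$, then $\ov D$ has order $\num(G/24)$ if $\partial W=0$, and order $\num(G/12)$ otherwise.
\end{corollary}

\begin{proof}
For $c\in\Z$, the divisor $cD$ is principal if and only if $b=24c/G$ is an integer and $b\,\partial W=0$.
\end{proof}

\subsection{A criterion for linear independence}

\begin{theorem}\label{thm:indep}
Let $D_1,\dots,D_k\in\cM^0$ have types $(W_j,G_j)$, with $W_1,\dots,W_k$ linearly independent in $\cR/\ell\cR$. If $\ell=2$, assume also that the non-zero members of the family $(\partial W_j)_j$ are linearly independent. Then the sum of the groups $\br{\ov{D_j}}[\ell^\infty]$ is direct.
\end{theorem}

\begin{proof}
Let $\sum c_j\ov{D_j}=0$, where every term has $\ell$-power order. To show that the terms vanish, we may multiply the relation by any integer prime to $\ell$. Put $b_j=24c_j/G_j$. By Proposition~\ref{prop:principal}, $\sum b_jW_j$ lies in $\cR$ and is killed by $\partial$. No $b_j$ has $\ell$ in its denominator, since otherwise clearing denominators would give a relation among the $W_j$ modulo $\ell$. So we may assume that all $b_j$ are integers, and that they are even if $\ell$ is odd.

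Then $b_j\,\partial W_j=0$ for every $j$. This is clear if $\ell$ is odd, and it follows from $\sum b_j\,\partial W_j=0$ if $\ell=2$. By Proposition~\ref{prop:principal} again, every $c_jD_j$ is principal.
\end{proof}

\section{Two examples}
The examples below illustrate the constructions of the next section. The proofs do not depend on them.

\subsection{Case of level $64$}
The polynomials
\[
v_0=2-x,\quad v_1=x^5(2x-1),\quad v_2=x(2-x),\quad v_3=x^4(2x-1),\quad v_4=x^2(2-x)
\]
are sent by $\Lambda$ to
\[
96P_1,\quad 96P_{64},\quad 48(P_1+P_2),\quad 48(P_{64}+P_{32}),\quad 24(P_1+P_2+P_4).
\]
They all have value $1$ at $x=1$, so their differences give divisors of degree $0$. Their derivatives at $1$ are $-1,7,0,6,1$. From each $v_n$ with $n\geq1$ we subtract an earlier one, with derivative of the same parity when possible. This gives $v_1-v_0$, $v_2-v_0$, $v_3-v_2$ and $v_4-v_0$, of which only the second has odd derivative. The associated classes have orders $4,4,2,1$, and $\scC(64)\simeq(\Z/4\Z)^2\oplus\Z/2\Z$.

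\subsection{Case of level $30$}
Let $\ell=2$ and $(p_1,p_2,p_3)=(3,5,2)$. The first six columns below list the spine. The other two sets are attached to it by $\{2\}\to\{2,3\}\to\{1,3\}$.
\[
\begin{array}{c|cccccc|cc}
S&\emptyset&\{3\}&\{1\}&\{1,3\}&\{1,2\}&T&\{2\}&\{2,3\}\\\hline
a_S&1&1&2&2&8&8&4&4\\
\gamma_S&1&3&4&12&24&72&6&18\\
\fN&1&1&1&4&8&&1&2
\end{array}
\]
On the way to $T$ the valuation of $\gamma_S$ never drops, and on the way to $\emptyset$ the valuation of $a_S$ never rises. These two properties drive the proof. The last row gives $\scC(30)[2^\infty]\simeq\Z/2\Z\oplus\Z/4\Z\oplus\Z/8\Z$.

\section{The structure of $\scC(N)$}
We now prove Theorems~\ref{thm:1} and~\ref{thm:2}.

\subsection{Case of $t=1$}
The following proposition diagonalizes $\Lambda$ at prime power level.

\begin{proposition}\label{prop:local}
Let $N=p^r$. There are $\Z$-bases $U_0,\dots,U_r$ of $\cR$ and $A_0,\dots,A_r$ of $\cM$ with the following properties.
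\begin{enumerate}
\item $\Lambda(U_f)=G_p(r,f)\,A_f$ for all $f$.
\item $U_0=p-x$, $U_1=1$, and $U_f(1)=0$ for $f\geq2$.
\item For $f\geq2$, we have $\partial U_f\neq0$ if and only if $p=2$ and $f$ is the largest odd integer $\leq r$.
\end{enumerate}
\end{proposition}

\begin{proof}
In this proof we write $P(k)$ for $P_{p^k}$. Formula \eqref{eq:Lambda} becomes
\begin{equation}\label{eq:local}
\Lambda(x^j)=\sum_{k=0}^r p^{\max(k,\,r-k)-|k-j|}\,P(k).
\end{equation}
If $r=1$, take $A_0=P(0)$ and $A_1=pP(0)+P(1)$. So let $r=2b+e\geq2$ with $e\in\{0,1\}$. For $0\leq n\leq r-2$, put $j=\lfloor n/2\rfloor$, $g_n=p^{r-1-j}(p^2-1)$, and
\[
(v_n,Q_n):=\begin{cases}
\bigl(x^j(p-x),\ P(0)+\dots+P(j)\bigr)&\text{if $n$ is even},\\
\bigl(x^{r-1-j}(px-1),\ P(r)+\dots+P(r-j)\bigr)&\text{if $n$ is odd}.
\end{cases}
\]
Here $0\le j\leq b-1$ in the first case and $0\le j\leq r-b-2$ in the second. We claim that
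\[
\Lambda(v_n)=g_nQ_n.
\]
For even $n$, the coefficient of $P(k)$ in $\Lambda(v_n)$ is $0$ if $k>j$, and it is $p^{r-k}(p^{1+k-j}-p^{k-j-1})=g_n$ if $k\leq j$. The odd case follows from the symmetry $(j,k)\mapsto(r-j,r-k)$ of \eqref{eq:local}.

Put $U_1=1$, $U_2=x^r-x^e$, $A_1=\Lambda(U_1)$ and $A_2=\Lambda(U_2)/(p^2-1)$. As $r-e$ is even, $\partial U_2=0$. For the same reason, corresponding coefficients of $\Lambda(x^r)$ and $\Lambda(x^e)$ are powers of $p$ with non-negative exponents of equal parity, so $A_2\in\cM$.

The $r+1$ polynomials $U_1,U_2,v_0,\dots,v_{r-2}$ form a basis of $\cR$. Indeed, from $1$ and the $v_n$ with $n$ even we obtain $x,\dots,x^b$ in turn. Then $U_2$ gives $x^r$, and the $v_n$ with $n$ odd give $x^{r-1},\dots,x^{b+1}$.

Likewise, $A_1,A_2,Q_0,\dots,Q_{r-2}$ form a basis of $\cM$. The $Q_n$ generate all $P(k)$ with $k\neq b,b+1$. By \eqref{eq:local}, the coefficients of $\Lambda(1)$, $\Lambda(x^r)$ and $\Lambda(x^e)$ at $(P(b),P(b+1))$ are $(p^e,1)$, $(1,p^{2-e})$ and $(p^{2e},p^e)$. So those of $A_1$ and $A_2$ are $(1,1)$ and $(0,1)$ if $e=0$, and $(p,1)$ and $(-1,0)$ if $e=1$. In both cases the determinant is $1$.

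Finally, put $U_0=v_0$ and $A_0=Q_0$. For $1\leq n\leq r-2$, let $n'$ be the least index below $n$ with $\partial v_{n'}=\partial v_n$, or $n'=0$ if there is none. Put
\[
U_{r+1-n}:=v_n-v_{n'},\qquad A_{r+1-n}:=Q_n-(g_{n'}/g_n)\,Q_{n'}.
\]
Since $g_n\mid g_{n'}$, both changes of basis are integral and unitriangular. Property (1) is clear, and (2) holds because $v_n(1)=p-1$ for all $n$.

As $\partial v_0\neq0$, we have $\partial U_{r+1-n}\neq0$ exactly when $n$ is the first index with $\partial v_n=0$. The derivative of $v_n$ at $1$ is $j(p-1)-1$ for even $n$, and $(r-1-j)(p-1)+p$ for odd $n$. If $p$ is odd, these numbers are all odd. If $p=2$ and $r\geq3$, the first even one occurs at $n=1$ for odd $r$, and at $n=2$ for even $r$. This proves (3).
\end{proof}

\subsection{The divisors $Z(d)$}\label{sec:Z}
Let $N$ be arbitrary again. For $d=\prod p_i^{f_i}$ dividing $N$, put
\[
U(d):=\prod_{i} U_{f_i}(x_i)\qquad\text{and}\qquad A(d):=\bigotimes_i A_{f_i},
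\]
where the $i$-th factors are taken at level $p_i^{r_i}$. These are bases of $\cR$ and $\cM$, and $\Lambda(U(d))=G(d)A(d)$.

For $d\in\cD_N^\nsqf$ we define $Z(d):=A(d)$. Some $f_k$ is at least $2$, so $U_{f_k}(1)=0$. By \eqref{eq:deg}, $Z(d)$ has degree $0$, and its type is $(U(d),G(d))$. By the product rule,
\[
\partial U(d)=U_{f_k}'(1)\prod_{i\neq k}U_{f_i}(1)\cdot\be_k .
\]
The first factor is odd only when $k=u$ and $f_u$ is the largest odd integer $\leq r_u$. In that case the other $p_i$ are odd, so $U_{f_i}(1)$ is odd only for $f_i=1$. Therefore
\begin{equation}\label{eq:nsf}
\partial U(d^*)=\be_u,\qquad\text{and}\qquad\partial U(d)=0\ \text{ for all other } d\in\cD_N^\nsqf .
\end{equation}
By Corollary~\ref{cor:order}, $\ov{Z(d)}$ has order $\fn(N,d)$.

We index the remaining basis vectors by the subsets $S\subseteq T$. For $d=\prod_{i\notin S}p_i$, write
\[
z_S:=U(d)=\prod_{i\in S}(p_i-x_i)\qquad\text{and}\qquad E_S:=A(d).
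\]
Then
\begin{equation}\label{eq:zE}
\Lambda(z_S)=a_S\gamma_SE_S,\qquad z_S(\one)=a_S,\qquad\deg E_S=\gamma_T/\gamma_S.
\end{equation}
Let $\cR^\sqf$ and $\cM^\sqf$ be the spans of the $z_S$ and of the $E_S$, and let $\cM^{\sqf,0}:=\cM^\sqf\cap\cM^0$. We have
\begin{equation}\label{eq:split}
\cR=\cR^\sqf\oplus\bigoplus_{d\in\cD_N^\nsqf}\Z\,U(d)
\qquad\text{and}\qquad
\cM^0=\cM^{\sqf,0}\oplus\bigoplus_{d\in\cD_N^\nsqf}\Z\,Z(d).
\end{equation}
None of these summands depends on the ordering of the primes.

For $d\in\cD_N^\sqf$ corresponding to $S$, we define
\[
Z(d):=\gamma_mE_{S\cup\{m\}}-E_S.
\]
Since $z_{S\cup\{m\}}-a_mz_S=(1-x_m)z_S$, this divisor has type $((1-x_m)z_S,\ a_ma_S\gamma_S)$. As $\partial((1-x_m)z_S)=a_S\be_m$, its class has order $\fn(N,d)$. Modulo these divisors, every $E_S$ is a multiple of $E_T$, which has degree $1$. Hence they generate $\cM^{\sqf,0}$, and $\scC(N)^\sqf$ is the image of $\cM^{\sqf,0}$.

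\subsection{The divisors $Y(d)$}
Fix a prime $\ell$ and make Assumption~\ref{ass}. The goal of this subsection is the next proposition. We will take $Y(d):=Y_S$, where $d$ corresponds to $S$.

\begin{proposition}\label{prop:sf}
There are divisors $Y_S\in\cM^{\sqf,0}$, for $S\subsetneq T$, of types $(W_S,G_S)$ with $W_S\in\cR^\sqf$, such that the following hold.
\begin{enumerate}
\item The $Y_S$ form a basis of $\cM^{\sqf,0}\otimes\Z_\ell$.
\item The $W_S$ are linearly independent modulo $\ell$.
\item If $\ell=2$, the non-zero members of the family $(\partial W_S)_S$ are linearly independent.
\item If $d$ corresponds to $S$, then $\ov{Y_S}$ has order $\fN(N,d)$.
\item If $N$ is even, then $\ov{Y_\emptyset}=0$ and $\partial W_\emptyset=\be_u$.
\end{enumerate}
\end{proposition}

We begin with a weighted form of the familiar fact that the edges of a tree give a basis for its $0$-chains of degree $0$.

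\begin{lemma}\label{lem:tree}
Let $L$ be a free abelian group with a basis $(b_v)$ indexed by the vertices of a finite tree. Let $w:L\to\Z$ be a homomorphism with $w_v:=w(b_v)>0$ for all $v$. For each edge $\{v,v'\}$, choose a generator of $\ker(w)\cap(\Z b_v+\Z b_{v'})$. Suppose that there is a vertex $o$ such that $\val_\ell(w_v)$ never increases as $v$ moves towards $o$. Then these generators form a basis of $\ker(w)\otimes\Z_\ell$, and they are linearly independent in $L/\ell L$.
\end{lemma}

\begin{proof}
For $v\neq o$, let $v'$ be the next vertex towards $o$. The generator on this edge is $\pm(w_{v'}b_v-w_vb_{v'})/\gcd(w_v,w_{v'})$, and its coefficient at $b_v$ is prime to $\ell$. By induction on the distance from $o$, the generators together with $b_o$ span $L\otimes\Z_\ell$, so they form a basis of it. Both claims follow, as $w_o\neq0$.
\end{proof}

Next, we record the properties of the arrows $S\to S^+$ of Definition~\ref{def:tree}.

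\begin{lemma}\label{lem:arrows}
The arrows are the edges of a tree whose vertices are the subsets of $T$. Moreover:
\begin{enumerate}
\item $\val_\ell(\gamma_S)$ never decreases as $S$ moves towards $T$.
\item $\val_\ell(a_S)$ never increases as $S$ moves towards $\emptyset$.
\item $h(S\cap S^+)=2$ if and only if either $S\subseteq\{u\}$, or $S$ falls under \textup{(b)} and $S\sm\{u\}$ has one element. If $\ell=2$, exactly $t$ proper subsets $S$ have this property.
\end{enumerate}
\end{lemma}

\begin{proof}
An arrow either adds an index or replaces an index with a smaller one. So from any set the arrows lead to $T$. As there are $2^t-1$ arrows, they form a tree. The same observation and Assumption~\ref{ass} give (1).

The path from $S$ to $\emptyset$ follows the arrows until it meets the spine, and then runs backwards along the spine. An arrow (b) replaces the factor $a_n$ with $a_m$, where $m<n$ and $n\neq u$. An arrow (c) does not change $a_S$, because $a_u=1$. An arrow (a) removes no index other than $u$, so on the spine $a_S$ divides $a_{S^+}$. This gives (2).

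An arrow (b) removes exactly one index different from $u$, and the other arrows remove none. This gives the first claim of (3). Let $\ell=2$. If $N$ is odd or $t=1$, the sets in question are $\emptyset$ and $\{n\}$ for $2\leq n\leq t$. Otherwise they are $\emptyset$, $\{u\}$ and $\{n,u\}$ for $n\in T\sm\{u,y\}$, because no singleton falls under (b) and $\{y,u\}$ is the only pair on the spine containing $u$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sf}]
Put
\[
Y_S:=\frac{\gamma_{S^+}E_{S^+}-\gamma_SE_S}{\gcd(\gamma_S,\gamma_{S^+})}
\qquad\text{and}\qquad
W_S:=\frac{a_S\,z_{S^+}-a_{S^+}z_S}{\gcd(a_S,a_{S^+})}.
\]
By \eqref{eq:zE}, $Y_S$ has degree $0$ and type $(W_S,G(S,S^+))$.

We apply Lemma~\ref{lem:tree} twice, as Lemma~\ref{lem:arrows} allows. With $L=\cM^\sqf$, $w=\deg$ and $o=T$, it gives (1). With $L=\cR^\sqf$, $w(F)=F(\one)$ and $o=\emptyset$, it gives (2). It also shows that every $1-x_i$ is a $\Z_\ell$-linear combination of the $W_S$.

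We have $W_S=z_{S\cap S^+}\cdot\lambda$, where
\[
\lambda=1-x_i\qquad\text{or}\qquad\lambda=\frac{a_j(1-x_i)-a_i(1-x_j)}{\gcd(a_i,a_j)},
\]
according as the arrow adds $i$ or replaces $j$ with $i$. In both cases $\lambda(\one)=0$ and $\partial\lambda\neq0$. So $\partial W_S=a_{S\cap S^+}\partial\lambda$, which is non-zero exactly when $h(S\cap S^+)=2$. By Corollary~\ref{cor:order}, the order of $\ov{Y_S}$ is the right side of \eqref{eq:fN}.

If $\ell=2$, the vectors $\partial W_S$ span $\F_2^t$, because $\partial(1-x_i)=\be_i$. Exactly $t$ of them are non-zero by Lemma~\ref{lem:arrows}(3), so (3) holds. If $N$ is even, then $\emptyset^+=\{u\}$ and $Y_\emptyset$ has type $(1-x_u,1)$, so (5) holds.

It remains to match the exception in Definition~\ref{def:tree}. Let $\ell=2$, and let $N$ be even with $t\geq3$. Then $\{n\}^+=\{n,u\}$ for every $n\neq u$, including $n=y$. So $Y_{\{n\}}$ has type $((1-x_u)z_{\{n\}},\,a_n\gamma_n)$, and $\partial W_{\{n\}}=0$. For $n\neq u,y$, replace $Y_{\{n\}}$ and $W_{\{n\}}$ with
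\[
\frac{\gamma_yY_{\{y\}}-\gamma_nY_{\{n\}}}{\gcd(\gamma_y,\gamma_n)}
\qquad\text{and}\qquad
\frac{a_nW_{\{y\}}-a_yW_{\{n\}}}{\gcd(a_y,a_n)}.
\]
As $y<n$, the coefficients of $Y_{\{n\}}$ and $W_{\{n\}}$ here are odd, so (1) and (2) persist. The new polynomial is killed by $\partial$, so (3) persists. It is $1-x_u$ times a primitive polynomial, hence primitive, and $\Lambda$ sends it to $G(\{n\},\{y\})$ times the new divisor. Now (4) holds in all cases.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:1} and~\ref{thm:2}}
The orders were found in Section~\ref{sec:Z} and Proposition~\ref{prop:sf}(4), so only the decompositions remain. Fix $\ell$, and order the primes as in Assumption~\ref{ass}. Consider the family consisting of the $Z(d)$ for $d\in\cD_N^\nsqf$ and the $Y_S$ for $S\subsetneq T$. If $N$ is even, omit $Y_\emptyset$, whose class is zero.

The polynomials $U(d)$ and $W_S$ of this family are linearly independent modulo $\ell$, by \eqref{eq:split} and Proposition~\ref{prop:sf}(2). If $\ell=2$, their non-zero images under $\partial$ are linearly independent by Proposition~\ref{prop:sf}(3). Indeed, by \eqref{eq:nsf} the $U(d)$ contribute at most the one vector $\partial U(d^*)=\be_u$, and it takes the place of the omitted vector $\partial W_\emptyset=\be_u$. So by Theorem~\ref{thm:indep} the sum
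\[
\sum_{S\subsetneq T}\br{\ov{Y_S}}[\ell^\infty]+\sum_{d\in\cD_N^\nsqf}\br{\ov{Z(d)}}[\ell^\infty]
\]
is direct. By Proposition~\ref{prop:sf}(1), its first part is $\scC(N)^\sqf[\ell^\infty]$. This proves Theorem~\ref{thm:2}.

By \eqref{eq:split}, $\scC(N)$ is the sum of the finite groups $\scC(N)^\sqf$ and $\br{\ov{Z(d)}}$ for $d\in\cD_N^\nsqf$. These groups depend neither on $\ell$ nor on the ordering of the primes. We have just seen that the sum of their $\ell$-primary parts is direct for every $\ell$. This proves Theorem~\ref{thm:1}. \qed

\begin{thebibliography}{NNWZZ}

\bibitem[Bh26]{Bh26} S. Bhattacharya, \emph{The structure of irreducible cuspidal eta quotients}, preprint (2026), arXiv:2610.10576.

\bibitem[CL97]{CL97} S.-K. Chua and S. Ling, \emph{On the rational cuspidal subgroup and the rational torsion points of $J_0(pq)$}, Proc. Amer. Math. Soc. \textbf{125} (1997), 2255--2263.

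\bibitem[KL81]{KL81} D. Kubert and S. Lang, \emph{Modular units}, Grundlehren Math. Wiss. \textbf{244}, Springer, 1981.

\bibitem[Lig75]{Li75} G. Ligozat, \emph{Courbes modulaires de genre $1$}, M\'em. Soc. Math. France \textbf{43} (1975).

\bibitem[Lin97]{Li97} S. Ling, \emph{On the $\Q$-rational cuspidal subgroup and the component group of $J_0(p^r)$}, Israel J. Math. \textbf{99} (1997), 29--54.

\bibitem[Lo95]{Lo95} D. Lorenzini, \emph{Torsion points on the modular Jacobian $J_0(N)$}, Compositio Math. \textbf{96} (1995), 149--172.

\bibitem[Ma77]{Ma77} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES \textbf{47} (1977), 33--186.

\bibitem[NNWZZ]{NNWZZ} F. Najman, P. Nie, J. Wei, W. Zhu and K. Zou, \emph{Rational torsion of modular Jacobians}, preprint (2026), arXiv:2612.16634.

\bibitem[Ne59]{Ne59} M. Newman, \emph{Construction and application of a class of modular functions II}, Proc. London Math. Soc. (3) \textbf{9} (1959), 373--387.

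\bibitem[Og73]{Og73} A. Ogg, \emph{Rational points on certain elliptic modular curves}, Proc. Sympos. Pure Math. \textbf{24}, Amer. Math. Soc., 1973, 221--231.

\bibitem[Og74]{Og74} A. Ogg, \emph{Hyperelliptic modular curves}, Bull. Soc. Math. France \textbf{102} (1974), 449--462.

\bibitem[RW15]{RW15} J. Rouse and J. Webb, \emph{On spaces of modular forms spanned by eta-quotients}, Adv. Math. \textbf{272} (2015), 200--224.

\bibitem[Sh71]{Sh71} G. Shimura, \emph{Introduction to the arithmetic theory of automorphic functions}, Princeton Univ. Press, 1971.

\bibitem[St82]{St82} G. Stevens, \emph{Arithmetic on modular curves}, Progr. Math. \textbf{20}, Birkh\"auser, 1982.

\bibitem[Ta97]{Ta97} T. Takagi, \emph{The cuspidal class number formula for the modular curves $X_0(M)$ with $M$ square-free}, J. Algebra \textbf{193} (1997), 180--213.

\bibitem[Ya11]{Ya11} S. Yazdani, \emph{Modular abelian varieties of odd modular degree}, Algebra Number Theory \textbf{5} (2011), 37--62.

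\bibitem[Yoo23]{Yoo} H. Yoo, \emph{The rational cuspidal divisor class group of $X_0(N)$}, J. Number Theory \textbf{242} (2023), 278--401. Numbering follows arXiv:1908.06411.

\end{thebibliography}

\end{document}
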